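# A short proof of signed support recovery for the robust Lasso with grossly corrupted observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the recovery of a sparse vector $\beta^\star$ from Gaussian measurements, an arbitrarily large fraction of which carry gross errors $e^\star$. The main theorem of Nguyen and Tran says that the extended Lasso identifies the signed supports of both vectors from order $k\log p\log n$ observations. We give a short proof. A deletion identity turns the sign conditions into dual feasibility conditions, so that one computation handles all variables and another handles all observations. Only Gaussian, chi-square and spherical tail bounds are used. The printed theorem is false in three details, which we correct and justify by counterexamples. Otherwise we obtain its conclusions with the same tuning, a smaller sample size constant and a smaller threshold for $e^\star$. The same tools give the matching lower bound on the sample size.

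## I. Introduction

The Lasso [2] estimates a sparse vector $\beta^\star\in\mathbb R^p$ from $n$ noisy linear measurements, but a single wild measurement can ruin it. To allow for such measurements, consider the model
$$y=X\beta^\star+\sqrt n\,e^\star+w, \tag{1}$$
where $w$ is ordinary noise and the nonzero entries of $e^\star$ have unknown locations and arbitrary sizes. The *extended Lasso* estimates both vectors by solving
$$\min_{\beta,e}\ \frac1{2n}\|y-X\beta-\sqrt n\,e\|_2^2+\lambda_\beta\|\beta\|_1+\lambda_e\|e\|_1. \tag{2}$$
We ask when its solution has exactly the signs of $(\beta^\star,e^\star)$.

*Previous work.* The noiseless problem was studied by Wright and Ma [3] and by Li [4]. Nguyen and Tran [1, Theorem 2] treated noisy observations and correlated Gaussian designs, with a corrupted fraction arbitrarily close to one. Their argument uses the primal-dual witness of Fuchs [5] and Wainwright [6], and verifies four conditions separately. It relies on singular value estimates, concentration for Haar-distributed matrices, and sup-norm bounds for inverse sample covariances adapted from [6]. We know of no simpler proof in the literature. Later papers bound the estimation error [7], [8], or recover signs with a different estimator [9].

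We keep the witness, and the regression of one Gaussian column on the others, from [6] and [1]. Our other ingredients also have precedents. The deletion identity is a form of the Frisch–Waugh formula [10]. Deleting a row or a column is the leave-one-out method of El Karoui *et al.* [11], applied to the Lasso by Javanmard and Montanari [12]. The chi-square law of an inverse Wishart quadratic form is classical [13]. Dossal *et al.* [14] used inverse Wishart matrices to prove support recovery for the ordinary Lasso with independent entries.

*Our contribution.* We apply deletion to the witness of (2). Each of the four conditions then concerns one quantity: the correlation of a column of $[X,\ I]$ with a residual computed without that column. Such a correlation is conditionally Gaussian for a column of $X$, up to a known shift. For a column of $I$ it is a coordinate of a spherically symmetric vector. Every norm that appears is controlled by one quadratic form whose law is explicit. No random matrix estimate and no lemma of [1] or [6] is needed.

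*Notation.* The supports of $\beta^\star$ and $e^\star$ are $T$ and $S$, of sizes $k\ge1$ and $s$, and $m=n-s$. For a vector, $\|\cdot\|$ is the Euclidean norm. For a matrix, $\|\cdot\|_\infty$ is the largest $\ell_1$-norm of a row. The letters $c,c'$ denote positive numerical constants.

*Organization.* Section II states the results and compares them with [1]. Sections III and IV prove achievability and inachievability, and Section V concludes. The Appendix contains the counterexamples and the standard inequalities that we use.

## II. Main results

The rows of $X$ are i.i.d. $\mathcal N(0,\Sigma)$, and $w\sim\mathcal N(0,\sigma^2I)$ is independent of $X$, with $\sigma>0$. The vectors $\beta^\star,e^\star$ are deterministic. As in [1], we make two assumptions.

1. **Invertibility.** The matrix $\Sigma_{TT}$ is invertible. Its inverse is $\Omega$ and its extreme eigenvalues are $C_{\min}$ and $C_{\max}$.
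2. **Mutual incoherence.** For some $\gamma\in(0,1]$, $\|\Sigma_{T^cT}\Omega\|_\infty\le1-\gamma$.

With $\Lambda=\Sigma_{T^cT^c}-\Sigma_{T^cT}\Omega\Sigma_{TT^c}$, put
$$\rho_u=\max_j\Lambda_{jj},\qquad \rho_l=\tfrac12\min_{j\ne j'}(\Lambda_{jj}+\Lambda_{j'j'}-2\Lambda_{jj'}),\qquad D=\max\{\rho_u,\|\Sigma_{TT}\|_\infty\}.$$

**Theorem 1 (Achievability).** *Let $\eta\in[1/\log n,1)$ and $s\le\eta n$. Choose*
$$\lambda_\beta=\frac8\gamma\sqrt{\frac{\sigma^2\eta D\log n\log p}{n}},\qquad \lambda_e=4\sqrt{\frac{\sigma^2\log n}{n}},$$
*and assume that*
$$n\ge 64\,\frac{\eta}{(1-\eta)^2}\,\frac{D}{C_{\min}\gamma^2}\,k\log p\log n. \tag{3}$$
*Suppose that $\min_{j\in T}|\beta^\star_j|>f_\beta$ and $\min_{i\in S}|e^\star_i|>f_e$, where*
$$f_\beta=4\|\Omega\|_\infty\frac{n\lambda_\beta}{n-s},\qquad f_e=4\lambda_e.$$
*Then, with probability at least $1-c(n^{-1}+p^{-1/3})$:*

1. *Problem (2) has a unique solution $(\widehat\beta,\widehat e)$, and it has the signed supports of $(\beta^\star,e^\star)$.*
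2. *$\|\widehat\beta-\beta^\star\|_\infty\le f_\beta$ and $\|\widehat e-e^\star\|_\infty\le f_e$.*

The model, covariance assumptions, tuning and range of $\eta$ are those of [1, Theorem 2]. That theorem cannot be proved verbatim, because it is false as printed. We have made three corrections, and Appendix A shows that each is needed.

1\) *Shrinkage bias.* The printed threshold for $\beta^\star$ is
$$\tilde f_\beta=c_1\frac{\lambda_\beta\|\Omega^{1/2}\|_\infty^2}{1-\eta}\sqrt{\frac{k\log(p-k)}n}+20\sqrt{\frac{\sigma^2\log k}{C_{\min}(n-s)}}.$$
It omits the bias caused by the penalty. Our $f_\beta$ is at most $4\lambda_\beta\|\Omega^{1/2}\|_\infty^2/(1-\eta)$, which is the first term without the square root. The second term is not needed. For $\Sigma=I$ and fixed $\gamma<1$, our threshold is optimal up to a constant factor.

2\) *Probability.* The printed failure probability is $c\exp(-c'\max\{\log n,\log(p-k)\})$. The maximum must be a minimum, and our bound implies the statement so corrected.

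3\) *The factor $\log(p-k)$.* The printed requirement is $n>\max\{\tilde n_1,\tilde n_2\}$. Here $\tilde n_2$ is the right side of (3) with $64\log p$ replaced by $192(1+\epsilon)\log(p-k)$, for some $\epsilon\in(0,1)$. This implies (3) whenever $k\le p-p^{1/3}$. When nearly every coefficient is nonzero, $\log(p-k)$ does not suffice.

In other respects Theorem 1 is stronger than the printed statement. The condition involving $\tilde n_1$ disappears. The printed threshold for $e^\star$ is a multiple of $\lambda_e$ plus a term depending on $k$ and $s$, and that term disappears too.

We also recover the companion lower bound [1, Theorem 3]. The limit is not specified there. We take $n-s\to\infty$ and impose a condition that holds whenever $p-k\to\infty$ and $\rho_l,\rho_u,C_{\max}$ stay between positive constants.

**Theorem 2 (Inachievability).** *Put $L=2\rho_l\log(p-k)/(2-\gamma)^2$. Consider a sequence of problems with $s\ge\eta n$, $\eta\in(0,1)$, $n-s\to\infty$ and $L/\max\{\rho_u,C_{\max}\}\to\infty$. Let $\lambda_\beta,\lambda_e>0$ be any deterministic parameters, and set*
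$$n_1=L\left(\frac{k}{(1-\eta)^2C_{\max}}+\frac{\sigma^2}{\lambda_\beta^2}\right),\qquad n_2=\frac{2L\eta}{(1-\eta)^2}\,\frac{k\log(n-s)}{C_{\max}}.$$
*If $n<(1-\delta)\max\{n_1,n_2\}$ for a fixed $\delta\in(0,1)$, then with probability tending to one no solution of (2) has the correct signed supports.*

Both $(1-\delta)n_1$ and $(1-\delta)n_2$ exceed the corresponding thresholds in [1].

## III. Proof of Theorem 1 - Achievability

Put $Z=[X,\ I_n]$, $\theta=(\beta,\sqrt n\,e)$, $\mu=n\lambda_\beta$ and $\tau=\sqrt n\,\lambda_e$. We index columns of $X$ by $j$, columns of $I_n$ by $i$, and columns of either kind by $l$. After multiplication by $n$, the objective in (2) is
$$\tfrac12\|y-Z\theta\|^2+\sum_l\omega_l|\theta_l|,\qquad \omega_j=\mu,\quad\omega_i=\tau.$$
Let $J$ be the disjoint union of $T$ and $S$. Put $b=\operatorname{sgn}\beta^\star_T$ and $t=(\mu b,\tau\operatorname{sgn}e^\star_S)\in\mathbb R^J$.

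Assume $m\ge k$, as (3) will guarantee. Then $Z_J$ has full column rank almost surely. With $G=Z_J^\top Z_J$, define
$$Q(u)=u^\top G^{-1}u=\min\{\|q\|^2:Z_J^\top q=u\},\qquad Q_l=(G^{-1})_{ll}.$$
For $K\subseteq J$, let $h^K$ be the unique vector supported on $K$ whose residual $r^K=w-Zh^K$ satisfies $Z_K^\top r^K=t_K$. Write $h=h^J$, $r=r^J$ and $r^{(l)}=r^{J\setminus\{l\}}$. In particular, $r^{(l)}=r$ for $l\notin J$.

**Lemma 1.**

(a) *If $|Z_l^\top r|<\omega_l$ for $l\notin J$ and $|h_l|<|\theta^\star_l|$ for $l\in J$, then $\theta^\star+h$ is the unique minimizer and has the signs of $\theta^\star$. Conversely, if a minimizer has the signs of $\theta^\star$, it equals $\theta^\star+h$, and $|Z_l^\top r|\le\omega_l$ for all $l$.*

(b) *For $l\in J$, $\ h_l=Q_l\,(Z_l^\top r^{(l)}-t_l)$.*

(c) *For $K\subseteq J$, $\ \|r^K\|^2\le\|w_{(K\cap S)^c}\|^2+Q(t)$.*

*Proof.* (a) The vector $\widehat\theta=\theta^\star+h$ has the signs of $\theta^\star$ and has residual $r$. Adding $\Delta$ to it changes the objective by
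$$\tfrac12\|Z\Delta\|^2+\sum_l\big(\omega_l|\widehat\theta_l+\Delta_l|-\omega_l|\widehat\theta_l|-\Delta_lZ_l^\top r\big).$$
Every summand is nonnegative, and is positive if $l\notin J$ and $\Delta_l\neq0$. If $\Delta\ne0$ is supported on $J$, the first term is positive. The converse restates the KKT conditions.

(b) The vector $G(h-h^{J\setminus\{l\}})_J=Z_J^\top(r^{(l)}-r)$ vanishes except in coordinate $l$, where it equals $Z_l^\top r^{(l)}-t_l$. Multiply by $G^{-1}$ and read coordinate $l$.

(c) Let $P_K$ be the orthogonal projection onto the range of $Z_K$, and let $q^K$ be the shortest solution of $Z_K^\top q=t_K$. Then
$$r^K=(I-P_K)w+q^K, \tag{4}$$
and the two terms are orthogonal. The range of $Z_K$ contains the coordinate vectors indexed by $K\cap S$, so the first term has norm at most $\|w_{(K\cap S)^c}\|$. Removing constraints can only lower a minimum, so $\|q^K\|^2\le Q(t)$. ∎

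**Lemma 2.** *For fixed $u=(a,f)\in\mathbb R^T\times\mathbb R^S$,*
$$Q(u)\overset d=\|f\|^2+\frac{\big\|\Omega^{1/2}a+\|f\|\,g\big\|^2}{\chi^2_{m-k+1}},$$
*where $g\sim\mathcal N(0,I_k)$ is independent of the denominator.*

*Proof.* The matrix $W=X_T\Omega^{1/2}$ has independent standard Gaussian entries. Let $A$ and $B$ consist of its rows in $S^c$ and $S$, respectively. The constraint $Z_J^\top q=u$ says that $q_S=f$ and
$$A^\top q_{S^c}=z:=\Omega^{1/2}a-B^\top f.$$
The vector $z$ is independent of $A$ and has the law of $\Omega^{1/2}a+\|f\|g$. Condition on $z$ and rotate $\mathbb R^k$ so that $z$ points along the first axis. This preserves the law of $A$. Now $q_{S^c}$ must have inner product $\|z\|$ with the first column of $A$ and be orthogonal to the others. Its least squared norm is $\|z\|^2/d^2$, where $d$ is the distance from the first column to the span of the others. Given those columns, $d^2\sim\chi^2_{m-k+1}$. ∎

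### A. Establish the norm bounds

We may assume $n\ge5000$ and $p\ge3$, by enlarging $c$ in the theorem. The tuning gives
$$\tau^2=16\sigma^2\log n,\qquad \gamma^2\mu^2=4\tau^2\eta nD\log p,\qquad \tau^2\eta\ge16\sigma^2. \tag{5}$$
Since $m\ge(1-\eta)n$, assumption (3) gives the first inequality below. The other two follow from (5), $D\ge C_{\min}$ and $\gamma\le1$:
$$\sigma^2m^2\ \ge\ \frac{\mu^2k}{C_{\min}}\ \ge\ 4\tau^2\eta nk\log p\ \ge\ 64\sigma^2nk\log p. \tag{6}$$
Hence $m\ge64k$ and $m\ge8\sqrt n>64\log n$. In particular, $\tau^2<\sigma^2m/4$.

Put $F_i=S^c\cup\{i\}$. Let $\mathcal E$ be the event that
$$Q(t)\le\tau^2s+\tfrac52\sigma^2m,\qquad \max_{i\le n}\|w_{F_i}\|^2\le\tfrac54\sigma^2m,$$
$$Q_j\le2\Omega_{jj}/m\quad(j\in T),\qquad Q_i\le2\quad(i\in S).$$

We claim that $\mathbb P(\mathcal E^c)\le c(n^{-1}+p^{-1/3})$. Apply Lemma 2 with $u=t$. By (6), $\|\mu\Omega^{1/2}b\|\le\sigma m$, and $\tau\sqrt s\,\|g\|\le\sigma m/2$ whenever $\|g\|^2\le k\log p$. If also $\chi^2_{m-k+1}\ge0.9m$, the bound on $Q(t)$ follows, because $1.5^2/0.9=2.5$.

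Applied to unit vectors, Lemma 2 gives
$$Q_j\overset d=\Omega_{jj}/\chi^2_{m-k+1},\qquad Q_i\overset d=1+\chi^2_k/\chi^2_{m-k+1}.$$
By (14), $\mathbb P(\|g\|^2>k\log p)\le(e\log p/p)^{1/2}\le cp^{-1/3}$. The remaining exceptions are $O(n)$ events of the forms $\chi^2_{m-k+1}<0.9m$, $\ \chi^2_k>0.9m$ and $\chi^2_{|F_i|}>1.25m$. Each has probability at most $e^{-c'm}\le e^{-8c'\sqrt n}$, again by (14). This proves the claim.

### B. Verify the conditions on the columns

Fix $j\le p$ and regress $X_j$ on the other active columns:
$$X_j=X_{T\setminus\{j\}}\alpha_j+E_j.$$
The vector $E_j$ is independent of $(X_{T\setminus\{j\}},w)$, and therefore of $r^{(j)}$. Its entries are i.i.d. centered Gaussians of variance at most $D$. Indeed, the variance is at most $\rho_u$ if $j\notin T$, and at most $\Sigma_{jj}$ if $j\in T$. By the definition of $r^{(j)}$,
$$X_j^\top r^{(j)}=\mu\,\alpha_j^\top b_{T\setminus\{j\}}+E_j^\top r^{(j)}. \tag{7}$$

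By the Gaussian tail bound, outside an event of probability $2p\cdot p^{-3/2}$,
$$|E_j^\top r^{(j)}|^2\le3D\log p\,\|r^{(j)}\|^2\qquad\text{for all }j.$$
On $\mathcal E$, Lemma 1(c) and (5) give $\|r^{(j)}\|^2\le\tau^2s+\frac{15}4\sigma^2m\le\frac54\tau^2\eta n$. On the intersection of these events, (5) yields
$$|E_j^\top r^{(j)}|^2\le\tfrac{15}{16}\gamma^2\mu^2\qquad\text{for all }j. \tag{8}$$

If $j\notin T$, then $\|\alpha_j\|_1\le1-\gamma$ by incoherence. Thus (7) and (8) give $|X_j^\top r|<\mu$.

If $j\in T$, then $\alpha_j=-\Omega_{T\setminus\{j\},j}/\Omega_{jj}$. Thus (7) and Lemma 1(b) give
$$h_j=Q_j\left(E_j^\top r^{(j)}-\mu\frac{(\Omega b)_j}{\Omega_{jj}}\right), \tag{9}$$
and therefore
$$|h_j|\le\frac{2\mu}m\big(\gamma\Omega_{jj}+|(\Omega b)_j|\big)\le f_\beta.$$

### C. Verify the conditions on the rows

Fix $i\le n$. Let $U$ be an orthogonal map of $\mathbb R^n$ that acts only on the coordinates in $F_i$. Replacing $(X,w)$ by $(UX,Uw)$ preserves their joint law. Since $U$ fixes the coordinate vectors indexed by $S\setminus\{i\}$, this replacement turns $Z_{J\setminus\{i\}}$ into $UZ_{J\setminus\{i\}}$ and $r^{(i)}$ into $Ur^{(i)}$. Hence $r^{(i)}_{F_i}$ is spherically symmetric.

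By (15), outside an event of probability $2n\cdot n^{-2}$,
$$|r^{(i)}_i|^2\le\frac{4\log n}m\,\|r^{(i)}_{F_i}\|^2\qquad\text{for all }i.$$
At least $s-1$ coordinates of $r^{(i)}$ lie outside $F_i$, and they all equal $\pm\tau$. On $\mathcal E$, Lemma 1(c) therefore gives
$$\|r^{(i)}_{F_i}\|^2\le\tfrac{15}4\sigma^2m+\tau^2<4\sigma^2m.$$
Together these bounds show that $|r^{(i)}_i|<\tau$ for all $i$.

If $i\notin S$, this says $|r_i|<\tau$. If $i\in S$, Lemma 1(b) gives $|h_i|\le2(\tau+\tau)=\sqrt n\,f_e$.

All hypotheses of Lemma 1(a) now hold, with total failure probability at most $\mathbb P(\mathcal E^c)+2p^{-1/2}+2n^{-1}$. The bounds on $h$ are the asserted sup-norm bounds. ∎

## IV. Proof of Theorem 2 - Inachievability

We keep the notation of Section III. Lemmas 1 and 2, identity (7) and the spherical symmetry hold for any tuning.

If $m<k$, the KKT equations for the correct signs require the row space of $X_{S^cT}$ to contain $\mu b-\tau X_{ST}^\top\operatorname{sgn}e^\star_S$. This vector is almost surely nonzero and is independent of that proper random subspace, so the event has probability zero.

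Now suppose that the probability of correct signs stays bounded away from zero along a subsequence, on which necessarily $m\ge k$. We show that $n\ge(1-o(1))\max\{n_1,n_2\}$ there. Every $o(1)$ below is deterministic. Put $R=\|r_{S^c}\|^2$, so that $\|r\|^2=\tau^2s+R$.

### A. Upper bounds on the residual

Given $(X_T,w)$, the vector $(E_j^\top r)_{j\notin T}$ is centered Gaussian with covariance $\|r\|^2\Lambda$. By (16) and $\rho_u=o(L)$, its maximum is at least $(1-o(1))(2-\gamma)\sqrt L\,\|r\|$ with probability tending to one. Correct signs force this maximum to be at most $(2-\gamma)\mu$, by Lemma 1(a) and (7).

The direction of $r_{S^c}$ is that of a standard Gaussian vector. Hence $\|r_{S^c}\|_\infty^2\ge(2-o(1))R\log m/m$ with probability tending to one. Correct signs force $\|r_{S^c}\|_\infty\le\tau$.

Thus, with probability bounded away from zero,
$$L(\tau^2s+R)\le(1+o(1))\mu^2,\qquad 2R\log m\le(1+o(1))\tau^2m. \tag{10}$$

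### B. Lower bound on the residual

Let $v=\mu\Omega^{1/2}b$, so that $\|v\|^2\ge\mu^2k/C_{\max}$. By (10), the deterministic number $\tau^2s$ is $o(\|v\|^2)$. Projecting onto $v$ shows that $\|v+\tau\sqrt s\,g\|\ge(1-o(1))\|v\|$ with probability tending to one. Lemma 2 then gives, with probability tending to one,
$$Q(t)-\tau^2s\ge(1-o(1))\frac{\mu^2k}{C_{\max}m}.$$
By (4), $R=\|(I-P_J)w\|^2+Q(t)-\tau^2s$, and the first term has law $\sigma^2\chi^2_{m-k}$. Comparison with (10) shows that $k/m\le(1+o(1))C_{\max}/L\to0$. Consequently, with probability tending to one,
$$R\ge(1-o(1))\left(\sigma^2m+\frac{\mu^2k}{C_{\max}m}\right). \tag{11}$$

Take an outcome satisfying (10) and (11). Eventually $\tau^2\ge R/m$, so $\tau^2s+R\ge Rn/m$. The first inequality of (10), together with (11) and $\mu=n\lambda_\beta$, gives
$$L\left(\frac{\sigma^2}{\lambda_\beta^2}+\frac{kn^2}{C_{\max}m^2}\right)\le(1+o(1))n. \tag{12}$$
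The second inequality of (10), together with (11), gives
$$2\mu^2k\log m\le(1+o(1))C_{\max}\tau^2m^2. \tag{13}$$
Since $m\le(1-\eta)n$, (12) implies $n\ge(1-o(1))n_1$. Inserting $\mu^2\ge(1-o(1))L\tau^2\eta n$ from (10) into (13) gives $n\ge(1-o(1))n_2$. This contradicts the hypothesis. ∎

## V. Conclusion

Signed support recovery for the extended Lasso follows from a deletion identity and the law of one quadratic form. Deletion treats active and inactive coordinates together, and the quadratic form controls the residual in both the upper and the lower bound. The argument uses Gaussianity of both the design and the noise, as does the original. The deterministic $\ell_2$ bound [1, Theorem 1] is a separate result, which we have not revisited.

## VI. Appendix

### A. Necessity of the three corrections

With the prescribed $\lambda_\beta$, the first threshold of [1, Theorem 2] is
$$\tilde n_1=\frac{4(1+\epsilon)\rho_u\,k\log(p-k)}{(1-\eta)C_{\min}\gamma^2}\left\{\frac94+(1-\eta)^2\frac{\sigma^2C_{\min}}{\lambda_\beta^2k}\right\}\le\frac{\tilde n_2}{20}+\frac n8.$$
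So $n>\tilde n_2$ is the only sample size condition to check.

The numerical examples below take $\Sigma=I$, $\gamma=\eta=1/2$, $n$ even and $s=m=n/2$. Then $\tilde n_2\le3072\,k\log(p-k)\log n$ and $\mu^2=16\tau^2s\log p$. The entries of $\beta^\star$ and $e^\star$ are as large as required, unless specified otherwise.

1\) *Shrinkage bias.* Let $\Sigma=I$, with any tuning and dimensions allowed by Theorem 1. By Lemma 2 and (14), $Q_j\ge1/(2m)$ for all $j\in T$, except with probability $c/n$. Then (8) and (9) show that, with probability at least $1-c(n^{-1}+p^{-1/3})$,
$$b_jh_j\le-(1-\gamma)\frac{n\lambda_\beta}{2m}=-\frac{1-\gamma}8f_\beta\qquad\text{for all }j\in T.$$
This does not depend on the magnitudes in $\theta^\star$. By Lemma 1(a), sign recovery fails on this event if some $j\in T$ has $|\beta^\star_j|\le(1-\gamma)f_\beta/8$. If sign recovery succeeds, the error is at least that large.

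In the numerical setting, take $k=2$ and $p=n\to\infty$. Then $(1-\gamma)f_\beta/8=\lambda_\beta/2$, whereas $\tilde f_\beta=o(\lambda_\beta)$. Coefficients of magnitude $\lambda_\beta/2$ satisfy the printed hypotheses, yet recovery fails with probability tending to one.

2\) *Probability.* Take $k=1$. Given $X$, the vector $r_{S^c}$ is Gaussian, with covariance $\sigma^2$ times a projection of rank $m-1$. Some coordinate therefore has variance at least $\sigma^2/2$. Shifting a centered Gaussian only increases its two-sided tail. So, for $g_0\sim\mathcal N(0,1)$ and large $n$, recovery fails with probability at least
$$\mathbb P\big(|g_0|>4\sqrt{2\log n}\big)\ge n^{-17}.$$
For $p=\lceil e^{\sqrt n}\rceil$, this contradicts the printed bound.

Similarly, for $j\notin T$, the variable $X_j^\top r$ is conditionally centered Gaussian with variance $\|r\|^2\ge\tau^2s$. So recovery fails with probability at least $\mathbb P(|g_0|>4\sqrt{\log p})$. For fixed $p\ge3$ and $n\to\infty$, this also contradicts the printed bound.

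3\) *The factor $\log(p-k)$.* Let $p\to\infty$ and $p-k=\lceil\log p\rceil$, and choose $n$ with $n/\log n\sim4000\,k\log(p-k)$. The printed sample size conditions hold. If the success probability did not tend to zero, the derivation of (13) would apply and give $n\ge(64-o(1))k\log p\log n$. This is false for our choice of $n$, so the success probability tends to zero.

### B. Some concentration inequalities

Chernoff's bound gives $\mathbb P(|g_0|>x)\le2e^{-x^2/2}$ for a standard Gaussian $g_0$. It also gives
$$\mathbb P(\chi^2_d\ge xd)\le(xe^{1-x})^{d/2}\quad(x\ge1),\qquad \mathbb P(\chi^2_d\le xd)\le(xe^{1-x})^{d/2}\quad(0<x\le1). \tag{14}$$

If $V\in\mathbb R^d$ is spherically symmetric, then
$$\mathbb P\big(|V_1|>x\|V\|/\sqrt d\big)\le2e^{-x^2/2}. \tag{15}$$
To see this, write a standard Gaussian vector as $g=\|g\|\xi$, with $\xi$ uniform on the sphere and independent of $\|g\|$. For integers $q\geq1$, Jensen's inequality gives $\mathbb Eg_1^{2q}\ge d^q\,\mathbb E\xi_1^{2q}$. Thus the moment generating function of $\sqrt d\,\xi_1$ is at most that of $g_1$, and Chernoff's bound applies.

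The last fact is used only in Section IV. Let $Y\in\mathbb R^d$ be centered Gaussian, with $\operatorname{Var}Y_j\le\rho_u$ and $\operatorname{Var}(Y_j-Y_{j'})\ge2\rho_l$ for $j\ne j'$. The Sudakov–Fernique and Gaussian Poincaré inequalities [15] give, as $d\to\infty$,
$$\mathbb E\max_jY_j\ge(1-o(1))\sqrt{2\rho_l\log d},\qquad \operatorname{Var}\max_jY_j\le\rho_u. \tag{16}$$
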